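# Postcritically finite maps of bounded degree over the totally real numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sano determined the parameters $c$ in CM fields for which $z^d+c$ is postcritically finite (PCF). We classify, in every degree $d$, all PCF unicritical polynomials whose field of moduli has degree at most $2$ over the field $\mathbb Q^{\rm tr}$ of totally real numbers. There are $d+1$ or $d+3$ conjugacy classes. Every other PCF class has degree $\gg\sqrt{d/\log d}$ over $\mathbb Q^{\rm tr}$. We also prove that, outside the flexible Lattès locus, only finitely many classes of degree-$d$ rational maps have bounded degree over $\mathbb Q^{\rm tr}$ and sufficiently small critical height. This proves G.-R. Zhang's conjecture on PCF rational maps over cyclotomic closures of number fields. It also proves his conjectures over $K^{\rm ab}$ when $K$ has a real place.

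## 1. Introduction

Fix $\overline{\mathbb Q}\subset\mathbb C$ and an integer $d\ge2$. Write $\zeta_M=e^{2\pi i/M}$ and $G_K=\operatorname{Gal}(\overline{\mathbb Q}/K)$. A rational map is PCF if all its critical points have finite orbits.

### 1.1. Previous results

The parameters $c$ for which $z^d+c$ is PCF were classified by Noytaptim and Petsche [NP] for totally real $c$, and by Ferraguti and Pagano [FP] for quadratic $c$. Sano [Sa] extended both results to $c$ in a CM field. His list is $\{0,-1,-2,\pm i\}$ for $d=2$. For $d\ge3$ it consists of the $c$ with $c^{d-1}\in\{0,-1\}$, together with those with $c^{d-1}=\zeta_3^{\pm1}$ when $d\equiv0,1\pmod6$. This gives two or four conjugacy classes.

For general polynomials of fixed degree and a number field $K$, Ingram and Mello [IM] proved finiteness of monic centered PCF polynomials over the cyclotomic closure $K^{\rm cyc}$. Zhang [Zh] proved finiteness of PCF polynomial classes over the maximal abelian extension $K^{\rm ab}$, together with a gap for the critical height.

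For rational maps other than flexible Lattès maps, finiteness is known in bounded degree over $\mathbb Q$ [BIJL]. Over $K^{\rm cyc}$ and $K^{\rm ab}$, including the case $K=\mathbb Q$, it is conjectured in [Zh, §1.6].

### 1.2. New results

The conjugacy classes of the polynomials $z^d+c$ correspond bijectively to the values of $a=c^{d-1}$, so the field of moduli is $\mathbb Q(a)$. For $c\neq0$, the substitution $z=cw$ conjugates $z^d+c$ to
$$g_a(w)=1+aw^d .$$
We call $a\in\mathbb C$ a *PCF parameter* if $0$ has finite orbit under $g_a$. This includes $a=0$, which corresponds to $z^d$. Put
$$\delta(a)=[\mathbb Q^{\rm tr}(a):\mathbb Q^{\rm tr}]$$
and
$$\mathcal E_d=\{-1\}\ \cup\ \{\zeta-1:\zeta^d=1\}\ \cup\ \begin{cases}\{i,-i\},&d=2,\\ \{\zeta_3,\zeta_3^{-1}\},&d\equiv1\pmod 6,\\ \varnothing,&\text{otherwise.}\end{cases}$$

**Theorem A.** *Every element of $\mathcal E_d$ is a PCF parameter. If $a\notin\mathcal E_d$ is a PCF parameter and $D=\delta(a)$, then*
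$$D\ge3\qquad\text{and}\qquad 10D^2\log D>d .$$

Thus $\mathcal E_d$ is the complete list of PCF unicritical classes defined over $\mathbb Q^{\rm ab}$, over CM fields, or over arbitrary quadratic extensions of totally real fields.

Theorem A implies Sano's theorem (Remark 3.3) and strengthens it in three ways.

- The hypothesis concerns $c^{d-1}$ rather than $c$. This accounts for the larger list.
- The quadratic extension need not be totally imaginary.
- The permitted degree over $\mathbb Q^{\rm tr}$ tends to infinity with $d$.

The bound $D\ge3$ is attained for $d=2$ by the roots of $a^3+2a^2+a+1$.

Our second theorem concerns all rational maps. Let $\mathcal M_d$ be the moduli space of rational maps of degree $d$, an affine variety over $\mathbb Q$. Let $\mathcal L_d\subset\mathcal M_d$ be the flexible Lattès locus. It is closed and defined over $\mathbb Q$, and it is a curve if $d$ is a square and empty otherwise. The critical height is
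$$h_{\rm crit}([f])=\sum_{c\in\operatorname{Crit}(f)}\hat h_f(c),$$
where critical points are counted with multiplicity. It is Galois invariant and vanishes exactly at the PCF classes.

For a number field $K\subset\mathbb R$, let $K^{\rm tr}$ be the field of algebraic numbers all of whose conjugates over $K$ are real.

**Theorem B.** *Let $K\subset\mathbb R$ be a number field, $d\ge2$ and $D\ge1$. There is $\varepsilon>0$ such that*
$$\bigl\{x\in(\mathcal M_d\setminus\mathcal L_d)(\overline{\mathbb Q}) : [K^{\rm tr}(x):K^{\rm tr}]\le D,\ \ h_{\rm crit}(x)<\varepsilon\bigr\}$$
*is finite and consists of PCF classes.*

**Corollary C.**

1. *For every number field $K$, the conclusion of Theorem B holds with $K^{\rm tr}$ replaced by $K^{\rm cyc}$, or by the compositum of $K$ with all CM fields.*
2. *For every number field $K$ with a real place, it holds with $K^{\rm tr}$ replaced by $K^{\rm ab}$.*
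3. *For each $D$, there are only finitely many pairs $(d,a)$ such that $a\notin\mathcal E_d$ is a PCF parameter in degree $d$ and $\delta(a)\le D$.*

Taking $D=1$ in (1) proves [Zh, Conjecture 1.9]. Taking $D=1$ in (2) proves [Zh, Conjectures 1.7 and 1.8] for fields with a real place. Theorem B is not effective, and we do not treat $K^{\rm ab}$ for totally imaginary $K$.

### 1.3. Methods

The proof of Theorem A is elementary and uses no irreducibility theorem. As in [Sa], we combine escape estimates with Kronecker's theorem. The additional ingredients are an auxiliary polynomial in two relative norms and a Vandermonde estimate.

For Theorem B, we apply equidistribution to the tuple of all conjugates of a point over $K^{\rm tr}$. The use of equidistribution to exclude totally real small points goes back to [SUZ]. We obtain a contradiction from the Hausdorff dimension of the support of the limit measure, in the spirit of Gauthier [Ga1].

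## 2. Preliminaries

Write $w_n=w_n(a)=g_a^{\circ n}(0)\in\mathbb Z[a]$, so that
$$w_0=0,\qquad w_1=1,\qquad w_2=1+a,\qquad w_3=1+a(1+a)^d .$$

The set $\mathcal E_d$ is Galois stable. Its elements are PCF because of the following orbits and their complex conjugates:
$$\begin{array}{ll}
a=-1: & 0\mapsto1\mapsto0,\\
a=\zeta-1,\ \zeta^d=1: & 0\mapsto1\mapsto\zeta\mapsto\zeta,\\
a=\zeta_3,\ d\equiv1\ (\mathrm{mod}\ 6): & 0\mapsto1\mapsto\zeta_6\mapsto0,\\
a=i,\ d=2: & 0\mapsto1\mapsto1+i\mapsto-1\mapsto1+i.
\end{array}$$

The next lemma is standard; compare [Bu].

**Lemma 2.1.** *Let $a\ne0$ be PCF. Then $a$ is an algebraic integer, its conjugates are PCF, and*
$$|a|\,|w_n|^{d-1}\le2\qquad(n\ge0).\tag{2.1}$$
*In particular $|a|\le2$. If $a$ is real, then $a\in[-2,-1]$.*

*Proof.* The polynomials $w_n$, $n\ge1$, are monic of strictly increasing degrees. A relation $w_n(a)=w_m(a)$ therefore gives the first two claims.

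Define $r>0$ by $|a|r^{d-1}=2$. If $|w|>r$ and $|w|\ge1$, then
$$|g_a(w)|>2|w|-1\ge|w|,$$
so $w$ has infinite orbit. Taking $w=w_1$ shows that $r\ge1$. Taking $w=w_n$ then gives (2.1).

If $a>0$, the sequence $w_n$ is strictly increasing. If $-1<a<0$, then $g_a$ maps $[0,1]$ injectively into $(0,1]$, so $0$ again has infinite orbit. ∎

**Lemma 2.2.** *If $|w_2|,|w_3|,|w_4|\in\{0,1\}$, then $a\in\mathcal E_d$.*

*Proof.* Put $b=w_2=1+a$. We may assume $|b|=1$ and $b\neq1$.

Suppose $|w|=1$ and $|g_a(w)|\in\{0,1\}$. Since $|g_a(w)-1|=|b-1|$, one of the following holds:

- $g_a(w)=b$, and $w^d=1$;
- $g_a(w)=\bar b$, and $w^d=(\bar b-1)/(b-1)=-\bar b$;
- $g_a(w)=0$, so that $b=\zeta_6^{\pm1}$ and $w^d=1/(1-b)=b$.

Apply this to $w=b$. If $w_3=b$, then $b^d=1$. If $w_3=0$, then $d\equiv1\pmod6$ and $a=\zeta_3^{\pm1}$. In both cases $a\in\mathcal E_d$.

Otherwise $w_3=\bar b\ne b$ and $b^d=-\bar b$, so $w_3^d=-b$. Applying the alternatives to $w=w_3$ gives $-b\in\{1,-\bar b,b\}$. This is impossible because $b$ is not real. ∎

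**Lemma 2.3.** *Let $K\subset\mathbb R$ be a number field. Let $x_1,\dots,x_m$ be the conjugates over $K^{\rm tr}$ of an algebraic point of a variety over $\mathbb Q$. For every $\sigma\in G_K$, complex conjugation permutes $\sigma x_1,\dots,\sigma x_m$.*

*Proof.* Let $\iota$ be complex conjugation. Since $\sigma K^{\rm tr}\subset\mathbb R$, the automorphism $\sigma^{-1}\iota\sigma$ fixes $K^{\rm tr}$ pointwise. It therefore permutes the $x_j$. ∎

By Kronecker's theorem, an algebraic integer with all conjugates in $(0,4)$ is conjugate to $2+2\cos(2\pi/M)$ for some $M\ge3$. With $\phi=(1+\sqrt5)/2$, this gives:

> **(K)** An algebraic integer with all conjugates in $(0,3)$ belongs to $\{1,2,\phi^2,\phi^{-2}\}$.

## 3. Parameters of degree at most two over $\mathbb Q^{\rm tr}$

**Lemma 3.1.** *Let $d\ge4$. Let $x,u$ be totally real algebraic integers such that, for all $\sigma\in G_{\mathbb Q}$,*
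$$0<\sigma x\le4,\qquad\sigma u\ge0,\qquad(\sigma x)(\sigma u)^{d-1}\le4 .$$
*Then $u\in\{0,1\}$.*

*Proof.* Put $X=\sigma x$ and $U=\sigma u$. Both are algebraic integers, so neither equals $1/2$.

If $U\le1$, then $|XU(U-1)|\le4U(1-U)<1$. If $U>1$, then $XU^3\le4$, and
$$XU(U-1)\le\frac{4(U-1)}{U^2}\le1 .$$
Equality throughout would require $U=2$ and $X=1/2$.

So every conjugate of the algebraic integer $xu(u-1)$ has absolute value less than $1$. Hence $xu(u-1)=0$. ∎

**Lemma 3.2.** *If $d\in\{2,3\}$ and $a$ is PCF, then $|1+a|<\sqrt3$.*

*Proof.* Put $b=1+a$. For $|b|\ge\sqrt3$ we have
$$|b^2(b-1)|\ge3(\sqrt3-1)>2.\tag{3.1}$$
For $d=3$ this contradicts (2.1).

For $d=2$, consider $Q(b)=aw_3=(b-1)(b^3-b^2+1)$. By (2.1), it suffices to show that $|Q|>2$ on $|b|\ge\sqrt3$. By (3.1), $Q$ has no zero there. By the maximum principle for $1/Q$, we may assume $|b|=\sqrt3$.

Put $t=2\operatorname{Re}b$. Then $t<7/2$ and $|a|^2=4-t$. If $t<3$, then $|a|>1$ and $|Q|\ge|a|(3|a|-1)>2$. If $t\ge3$, we use
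$$|b^3-b^2+1|^2=t^3-t^2-18t+43=3t-2+(t-3)^2(t+5).$$
This gives $|Q|^2\ge(4-t)(3t-2)$. The right side is concave, with values $7$ at $t=3$ and $17/4$ at $t=7/2$. So $|Q|^2>4$. ∎

### Proof that $D\ge3$ in Theorem A

Suppose that $a\notin\mathcal E_d$ is PCF and $\delta(a)\le2$. In particular $a\ne0,-1$. These assumptions are preserved by Galois conjugation.

Let $a'$ be the other conjugate of $a$ over $\mathbb Q^{\rm tr}$, with $a'=a$ if $\delta(a)=1$. Then
$$x=aa',\qquad u_n=w_n(a)\,w_n(a'),\qquad y=u_2=(1+a)(1+a')$$
are totally real algebraic integers. By Lemmas 2.3 and 2.1, each $\sigma\in G_{\mathbb Q}$ is of one of two types.

- **Type C:** $\sigma a'=\overline{\sigma a}$. Then $\sigma x=|\sigma a|^2$ and $\sigma u_n=|w_n(\sigma a)|^2$.
- **Type R:** $\sigma a=-1-\beta$ and $\sigma a'=-1-\beta'$ with distinct $\beta,\beta'\in(0,1]$. Then $\sigma x=(1+\beta)(1+\beta')$ and $\sigma y=\beta\beta'\in(0,1)$.

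In both cases,
$$0<\sigma x\le4,\qquad\sigma y>0,\qquad(\sigma x)(\sigma y)^{d-1}\le4,\qquad\sigma x\le2+2\sigma y.\tag{3.2}$$
For type C, this follows from (2.1) and the inequality $|b-1|^2\le2+2|b|^2$. For type R, the last inequality is $(1-\beta)(1-\beta')\ge0$, and the others are immediate.

When $d=2$ we also write $z_n=aw_n$. Then $z_{n+1}=z_n^2+a$, and (2.1) reads $|z_n|\le2$.

**Step 1: $y=1$.**

For $d\ge4$ this follows from Lemma 3.1. Let $d\in\{2,3\}$. By Lemma 3.2, all conjugates of $y$ lie in $(0,3)$. By (K), it remains to exclude $y=2$ and $y=\phi^{\pm2}$. Whenever $y\ge1$, the identity is of type C, so
$$|a|^2=x,\qquad|1+a|^2=y,\qquad2\operatorname{Re}a=y-x-1 .$$

Suppose $y=2$. By (3.2), all conjugates of $x$ lie in $(0,2]$, so $x\in\{1,2\}$.

- If $x=1$, then $a=\pm i$. For $d=2$ this belongs to $\mathcal E_2$. For $d=3$ we get $|w_3|^2=5$, contradicting (2.1).
- If $x=2$, then (3.2) forces $d=2$, and $a^2+a+2=0$. Thus $z_2=-2$ and $|z_3|\ge4-\sqrt2>2$, a contradiction.

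Suppose $y=\phi^{\pm2}$. We use (3.2) again. If $\sigma y=\phi^2$, then $\sigma x\le4\phi^{-2}<2$. If $\sigma y=\phi^{-2}$, then $\sigma x\le2+2\phi^{-2}<3$. Hence (K) applies to $x$. Replace $a$ by a conjugate so that $y=\phi^2$. Then $x\in\{1,\phi^{-2}\}$.

- If $x=\phi^{-2}$, then $|1+a|=1+|a|$, so $a>0$. This contradicts Lemma 2.1.
- If $x=1$, then (3.2) forces $d=2$, and $a=\zeta_5^{\pm1}$. Here $z_3=a^3-1$ and $|z_3|^2=2+\phi>3$. So $|z_4|>2$, a contradiction.

Thus $y=1$. In particular, every $\sigma$ is of type C.

**Step 2: the case $d\ge4$.**

By (2.1), Lemma 3.1 now applies to $x$ and each $u_n$. Hence $|w_n|\in\{0,1\}$ for all $n$. Lemma 2.2 gives $a\in\mathcal E_d$, a contradiction.

**Step 3: the cases $d=2,3$.**

All conjugates of $1+a$ have absolute value $1$. By Kronecker's theorem, $1+a=-\eta$ with $\eta$ a root of unity, say of order $M$. We may replace $\eta$ by any primitive $M$th root of unity. Put $s=\eta+\bar\eta$, so that $|a|^2=s+2$.

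Let $d=2$. The orders $M=1,2$ give $a=-2,0$, which lie in $\mathcal E_2$. From $w_3=1-\eta^2-\eta^3$ we obtain
$$|z_3|^2-4=(2-s)\bigl((s+2)^2(s+1)-1\bigr).$$
If $M\ge4$, take $\eta=\zeta_M$. Then $0\le s<2$, so $|z_3|>2$. If $M=3$, then $a$ is a primitive cube root of unity, and $z_2=-1$, $z_3=-a^2$, $z_4=2a$, $|z_5|\ge3$. Both cases contradict (2.1).

Let $d=3$. The orders $M=2,6$ give elements of $\mathcal E_3$. We have $w_3=1+\eta^3+\eta^4$, and
$$u:=|w_3|^2=1+(s+2)(s-1)(s^2-2).$$
By (2.1), $(s+2)u^2\le4$. The remaining orders are excluded as follows.

- If $M=1$ or $M\ge9$, take $\eta=\zeta_M$. Then $s\ge3/2$ and $u\ge23/16$, so $(s+2)u^2>4$.
- If $M\in\{3,4,7\}$, take $\eta=\zeta_3,\zeta_4,\zeta_7^2$ respectively. Then $-1\le s\le0$ and $u\ge3$, so $(s+2)u^2\ge9$.
- If $M=5$, take $\eta=\zeta_5$. Then $u=s+2=\phi^2$, and $\phi^6>4$.
- If $M=8$, take $\eta=\zeta_8$. Then $w_3=\eta^3$ and $w_4=1-\eta-\eta^2$. Since $|w_4|^2=3$ and $|a|>1$, this contradicts (2.1).

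This proves $D\ge3$. ∎

**Remark 3.3.** Sano's theorem follows. Let $c\ne0$ lie in a CM field, with $z^d+c$ PCF. Then $a=c^{d-1}\in\mathcal E_d$, which settles $d=2$. For $d\ge3$, the conjugates of $c\bar c$ are the numbers $|\sigma a|^{2/(d-1)}$. They lie in $(0,2)$; for $d=3$ this uses that $|\sigma a|\le\sqrt3$ on $\mathcal E_3$. By (K), $c\bar c=1$, so $|a|=1$. The elements of $\mathcal E_d$ of absolute value $1$ are $-1$ and, when $d\equiv0,1\pmod6$, the numbers $\zeta_3^{\pm1}$.

## 4. Growth of the degree with $d$

Let $h$ be the absolute logarithmic Weil height. For an algebraic integer, it is the mean of $\log^+|z|$ over the conjugates $z$.

Garza [Gar] bounds the height from below in terms of the proportion of real conjugates, but his bound is exponentially small in the inverse of that proportion. We need a polynomial bound, which the classical Vandermonde method provides (compare [Mi]).

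**Lemma 4.1.** *Let $D\ge3$ be an integer and let $\gamma\notin\{0,1\}$ be an algebraic integer. If a proportion at least $1/D$ of its conjugates are real and positive, then*
$$h(\gamma)>\frac{3}{20D^2\log D}.$$

*Proof.* Let $\rho\ge1/D$ be that proportion, and write $h=h(\gamma)$. Since $\gamma$ has a positive conjugate different from $1$, it is not a root of unity, so $h>0$. The mean of $\log|z|$ over its conjugates is nonnegative. Hence the mean of $\bigl|\log|z|\bigr|$ is at most $2h$, and the mean of $|\log z|$ over the positive conjugates is at most $2h/\rho$.

For an integer $N\ge2$, put
$$\Delta(z)=\prod_{k=1}^{N-1}(z^k-1)^{N-k},\qquad P=\frac{N(N-1)}2,\qquad E=\deg\Delta=\frac{N+1}3\,P .$$
For $|z|=1$, the number $|\Delta(z)|$ is the absolute value of the Vandermonde determinant of $1,z,\dots,z^{N-1}$. Hadamard's inequality and the maximum principle give
$$\log|\Delta(z)|\le E\log^+|z|+\tfrac N2\log N\qquad(z\in\mathbb C).\tag{4.1}$$
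For $z>0$ we have $|z^k-1|\le k\,|\log z|\max(1,z)^k$. The arithmetic–geometric mean inequality gives $\prod_k k^{N-k}\le(E/P)^P$. Hence
$$\log|\Delta(z)|\le E\log^+z+P\log\bigl(\tfrac{N+1}3|\log z|\bigr)\qquad(z>0).\tag{4.2}$$

The number $\Delta(\gamma)$ is a nonzero algebraic integer. We average $\log|\Delta|$ over the conjugates of $\gamma$, using (4.2) at the positive ones and (4.1) at the others. By concavity of the logarithm,
$$0\le Eh+(1-\rho)\frac N2\log N+\rho P\log\Bigl(\frac{N+1}3\cdot\frac{2h}\rho\Bigr).$$
Put $\xi=(N+1)h/(3\rho)$ and divide by $\rho P$. This gives
$$0\le\xi+\log(2\xi)+\frac{(D-1)\log N}{N-1}.$$

Choose $N=\lfloor3D\log D\rfloor-1$. Then $N\le D^3$, and
$$N-1\ge3D\log D-3\ge3(D-1)\log D\ge(D-1)\log N .$$
Thus $\xi+\log(2\xi)\ge-1$. Since $0.15+\log0.3<-1$, we get $\xi>3/20$. Finally,
$$h=\frac{3\rho\,\xi}{N+1}>\frac3{20D^2\log D}.\qquad∎$$

### End of the proof of Theorem A

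Let $a\notin\mathcal E_d$ be PCF. By §3, $D=\delta(a)\ge3$. Suppose that $d\ge10D^2\log D$.

By (2.1) and $|\sigma a|\le2$, we have
$$(d-1)\log^+|w_n(\sigma a)|\le\log2-\log|\sigma a|$$
for every $\sigma\in G_{\mathbb Q}$. Since $a$ is a nonzero algebraic integer, averaging gives
$$h(w_n(a))\le\frac{\log2}{d-1}.$$

Let $F$ be the Galois closure of $\mathbb Q(a)$. By Lemma 2.3, for each $\sigma\in\operatorname{Gal}(F/\mathbb Q)$, one of the $D$ conjugates $a'$ of $a$ over $\mathbb Q^{\rm tr}$ satisfies $\sigma a'=\overline{\sigma a}$. So a single $a'$ works for all $\sigma$ in a subset $\Sigma\subset\operatorname{Gal}(F/\mathbb Q)$ of proportion at least $1/D$.

Put $\gamma_n=w_n(a)w_n(a')$. Then $\sigma\gamma_n=|w_n(\sigma a)|^2$ for $\sigma\in\Sigma$. Since $D^2\log D>9$, we have $d-1\ge9.8\,D^2\log D$. Therefore
$$h(\gamma_n)\le\frac{2\log2}{d-1}<\frac3{20D^2\log D}.$$
By Lemma 4.1, $\gamma_n\in\{0,1\}$ for all $n$. For $\sigma\in\Sigma$, Lemma 2.2 now gives $\sigma a\in\mathcal E_d$. Since $\mathcal E_d$ is Galois stable, this is a contradiction. ∎

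## 5. Rational maps

Write $\mathcal M=\mathcal M_d\setminus\mathcal L_d$. For $x=[f]\in\mathcal M_d(\mathbb C)$, let $L(x)$ be the Lyapunov exponent of the measure of maximal entropy of $f$.

### 5.1. Results that we use

Let $(f_s)$ be a holomorphic family of degree-$d$ rational maps over a complex manifold. Assume that its critical points are marked, that is, given with multiplicity by holomorphic functions $c_1,\dots,c_{2d-2}$. With $\omega$ the Fubini–Study form, put
$$T_{c_i}=\lim_{n\to\infty}d^{-n}\bigl(s\mapsto f_s^{\circ n}(c_i(s))\bigr)^*\omega .$$

We say that $c_1,\dots,c_r$ *fall transversely onto repelling cycles* at $s_0$ if the following holds. There are integers $n_i$, and repelling periodic points $p_i(s)$ depending holomorphically on $s$ near $s_0$, such that the functions
$$\chi_i(s)=f_s^{\circ n_i}(c_i(s))-p_i(s),$$
computed in local charts, vanish at $s_0$ and have linearly independent differentials there.

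**(F1)** [De], [DF]. The currents $T_{c_i}$ are closed and positive, with continuous local potentials. The function $s\mapsto L([f_s])$ is continuous and plurisubharmonic, and $dd^cL=\sum_iT_{c_i}$. The support of $dd^cL$ is the bifurcation locus.

**(F2)** [Du, Introduction and §1], with one inclusion due to [BE]. One has $T_{c_i}\wedge T_{c_i}=0$. For distinct indices, the support of $T_{c_{i_1}}\wedge\dots\wedge T_{c_{i_r}}$ is the closure of the set of parameters at which $c_{i_1},\dots,c_{i_r}$ fall transversely onto repelling cycles.

**(F3)** [Mc], building on [Sh]. The bifurcation locus of a family over a disc is either empty or of Hausdorff dimension $2$.

**(F4)** [GOV, Lemma 6.8]; see also [YZ, §6.3]. Suppose the family is algebraic over a smooth irreducible quasi-projective variety $S$ of dimension $k\ge1$. If it induces a map $S\to\mathcal M$ with finite fibers, then $(dd^cL)^k\ne0$.

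**(F5)** [YZ, Theorem 6.2.3]; see also [Ga2]. Let $S$ be a smooth, geometrically irreducible, quasi-projective variety of dimension $k\ge1$ over a number field $K'\subset\mathbb C$. Let $f_1,\dots,f_m$ be algebraic families of degree $d$ over $S$ with marked critical points, all defined over $K'$. Suppose that
$$\nu=\Bigl(\sum_jdd^cL([f_{j,s}])\Bigr)^k\neq0 .$$
Let $s_n\in S(\overline{\mathbb Q})$ be a *generic* sequence, meaning that each proper closed subvariety contains only finitely many terms. If $\sum_jh_{\rm crit}([f_{j,s_n}])\to0$, then the uniform probability measures on the orbits $G_{K'}s_n$ converge weakly on $S(\mathbb C)$ to a positive multiple of $\nu$.

Statement (F5) is the equidistribution theorem for non-degenerate subvarieties of families of polarized dynamical systems. It is applied to the product system on $S\times(\mathbb P^1)^{m(2d-2)}$ and to the section formed by all the critical points. By (F1), the canonical measure of this section is proportional to $\nu$, and $\nu\ne0$ is the non-degeneracy hypothesis.

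### 5.2. The support of the bifurcation measure of a tuple

Let $Z\subset\mathcal M^m$ be a smooth, irreducible, locally closed complex subvariety. Call $Z$ *marked* if there is a finite étale cover $\pi:S\to Z$, with $S$ irreducible, carrying algebraic families $f_1,\dots,f_m$ with marked critical points such that
$$\pi(s)=([f_{1,s}],\dots,[f_{m,s}]).$$

Nonempty Zariski open subsets of marked varieties are marked. Every irreducible subvariety of $\mathcal M^m$ has a marked dense Zariski open subset. Indeed, over a finite extension of its function field, the generic point is represented by $m$ rational maps whose critical points are rational. One normalizes in this extension and removes a proper closed subset. If the subvariety is defined over $\overline{\mathbb Q}$, this can be done over $\overline{\mathbb Q}$.

On a marked $Z$, the functions $L_j(x_1,\dots,x_m)=L(x_j)$ are continuous and plurisubharmonic by (F1). Define
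$$\mu_Z=\bigl(dd^c(L_1+\dots+L_m)\bigr)^{\dim Z}.$$
If $Z$ is a point, $\mu_Z$ is the unit mass.

**Proposition 5.1.** *Let $Z\subset\mathcal M^m$ be marked, of dimension $k\ge1$. There is an injective holomorphic map $\psi:\mathbb D\to Z(\mathbb C)$ from the unit disc such that $\psi^{-1}(\operatorname{supp}\mu_Z)$ has Hausdorff dimension greater than $1$. In particular, $\mu_Z\ne0$.*

*Proof.* We may replace $Z$ by any nonempty Zariski open subset. We argue by induction on $m$.

**The case $m=1$.** We work on the cover $S$. By (F4), (F1) and (F2), after renumbering there is a point $s_0$ at which $c_1,\dots,c_k$ fall transversely onto repelling cycles. The associated functions $\chi_1,\dots,\chi_k$ are local coordinates at $s_0$.

Let $C$ be a disc about $s_0$ in the curve $\{\chi_1=\dots=\chi_{k-1}=0\}$. Take it small enough that it lies in this coordinate chart, that the points $p_i(s)$ remain repelling on it, and that $\pi|_C$ is injective. Let $B\subset C$ be the bifurcation locus of the family restricted to $C$.

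Since $d\chi_k$ does not vanish on $T_{s_0}C$, (F1) and (F2) applied on $C$ show that $s_0\in B$. By (F3), $B$ has Hausdorff dimension $2$. It remains to show that $B\subset\operatorname{supp}(dd^cL)^k$.

On $C$, the points $c_1,\dots,c_{k-1}$ are identically preperiodic, so their currents for the restricted family vanish. By (F1) and (F2) on $C$, the set $B$ therefore has a dense subset of points $s$ at which some $c_j$ with $j\ge k$ falls onto a repelling cycle, transversely within $C$.

Fix such an $s$. The repelling cycle persists near $s$ in $S$, so the corresponding function $\chi$ is defined on a neighborhood of $s$ in $S$. Its differential does not vanish on $T_sC$. Hence $d\chi_1,\dots,d\chi_{k-1},d\chi$ are independent at $s$. By (F2) on $S$,
$$s\in\operatorname{supp}(T_{c_1}\wedge\dots\wedge T_{c_{k-1}}\wedge T_{c_j})\subset\operatorname{supp}(dd^cL)^k .$$
Taking closures proves the claim.

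**The inductive step.** Let $m>1$, and let $p:Z\to\mathcal M^{m-1}$ forget the last coordinate. By generic smoothness, we may shrink $Z$ so that $p$ is a smooth surjection onto a marked subvariety $W\subset\mathcal M^{m-1}$. Put $\ell=\dim W$, $e=k-\ell$, and $u=L_1+\dots+L_{m-1}$ on $W$. Mixed products of our currents are positive, so
$$\mu_Z\ \ge\ \bigl(dd^c(u\circ p)\bigr)^\ell\wedge(dd^cL_m)^e.\tag{5.1}$$

Suppose $e=0$. Then $p$ is a surjective local biholomorphism, and (5.1) gives
$$p^{-1}(\operatorname{supp}\mu_W)\subset\operatorname{supp}\mu_Z .$$
The disc given by induction for $W$ is covered by countably many smaller discs that lift to $Z$. One of them meets $\operatorname{supp}\mu_W$ in a set of dimension greater than $1$, and its lift is the required disc.

Suppose $e\ge1$. For $w\in W(\mathbb C)$, the fiber $Z_w$ is nonempty and smooth of pure dimension $e$. Put $\nu_w=(dd^c(L_m|_{Z_w}))^e$. For every continuous, compactly supported function $\theta\ge0$ on $Z(\mathbb C)$, (5.1) gives
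$$\int_Z\theta\,d\mu_Z\ \ge\ \int_W\Bigl(\int_{Z_w}\theta\,d\nu_w\Bigr)\,d\mu_W(w).\tag{5.2}$$

To justify this, use a partition of unity and coordinates in which $p$ is a projection. For smooth potentials, Fubini's theorem identifies the right side of (5.2) with the integral of $\theta$ against the right side of (5.1). In general, approximate $u$ and $L_m$ locally uniformly by smooth plurisubharmonic functions. The wedge products converge weakly, and the inner integrals converge uniformly in $w$ by the Chern–Levine–Nirenberg inequality. So the identity passes to the limit.

Now let $\theta$ increase to the indicator function of the open set $Z(\mathbb C)\setminus\operatorname{supp}\mu_Z$. By (5.2),
$$\operatorname{supp}\nu_w\subset\operatorname{supp}\mu_Z\qquad\text{for $\mu_W$-almost every }w .$$
We have $\mu_W\ne0$, by induction if $\ell\ge1$ and by convention if $\ell=0$. So at least one such $w$ exists. The last coordinate identifies $Z_w$ with a subvariety of $\mathcal M$. Applying the case $m=1$ to a marked open subset of one of its components gives the required disc. ∎

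Let $\mathcal R\subset\mathcal M_d(\mathbb C)^m$ be the set of tuples $(x_1,\dots,x_m)$ such that $(\bar x_1,\dots,\bar x_m)$ is a permutation of $(x_1,\dots,x_m)$. It is closed in the complex topology.

**Corollary 5.2.** *If $Z\subset\mathcal M^m$ is marked and $\dim Z\ge1$, then $\operatorname{supp}\mu_Z\not\subset\mathcal R$.*

*Proof.* Embed $\mathcal M_d$ in $\mathbb A^N$ over $\mathbb Q$, so that complex conjugation acts coordinatewise. Let $\psi=(\psi_1,\dots,\psi_{Nm})$ be the map of Proposition 5.1, and choose a nonconstant coordinate $\psi_\alpha$. The set $\psi^{-1}(\mathcal R)$ lies in the zero set of the real analytic function
$$\prod_{\beta=1}^{Nm}\bigl|\overline{\psi_\alpha}-\psi_\beta\bigr|^2 .$$
No factor vanishes identically, because $\overline{\psi_\alpha}$ is not holomorphic. So the product is not identically zero, and its zero set has Hausdorff dimension at most $1$. It therefore cannot contain $\psi^{-1}(\operatorname{supp}\mu_Z)$. ∎

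### 5.3. Proof of Theorem B

It suffices to prove finiteness for some $\varepsilon$, since decreasing $\varepsilon$ then removes the points of positive critical height.

Suppose that finiteness fails for every $\varepsilon$. Then there are distinct points $x_n\in\mathcal M(\overline{\mathbb Q})$ with $h_{\rm crit}(x_n)\to0$, all of the same degree $m\le D$ over $K^{\rm tr}$. List the conjugates of $x_n$ over $K^{\rm tr}$ as
$$\mathbf x_n=(x_{n,1},\dots,x_{n,m})\in\mathcal M^m(\overline{\mathbb Q}),\qquad x_{n,1}=x_n .$$
By Lemma 2.3,
$$G_K\,\mathbf x_n\subset\mathcal R\qquad\text{for all }n.\tag{5.3}$$

Choose a closed subset $Y\subset\mathcal M^m_{\overline{\mathbb Q}}$ that is minimal among those containing infinitely many $\mathbf x_n$. It is irreducible and has positive dimension. After passing to a subsequence, $(\mathbf x_n)$ is generic in $Y$ and lies in a marked dense open subset $Z\subset Y$ defined over $\overline{\mathbb Q}$.

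Choose a number field $K'\supset K$ over which $Z$, the cover $\pi:S\to Z$, the families and their critical points are all defined. The field $K'$ need not be real. Lift $\mathbf x_n$ to a point $s_n\in S(\overline{\mathbb Q})$. The sequence $(s_n)$ is generic, and Galois invariance of the critical height gives
$$\sum_{j=1}^mh_{\rm crit}([f_{j,s_n}])=m\,h_{\rm crit}(x_n)\longrightarrow0 .$$

The measure $\nu$ of (F5) is the pullback of $\mu_Z$ by the covering $\pi$. It is nonzero by Proposition 5.1. Hence the orbits $G_{K'}s_n$ equidistribute to a positive multiple of $\nu$.

By (5.3), all these orbits lie in the closed set $\pi^{-1}(\mathcal R)$. Thus $\operatorname{supp}\nu\subset\pi^{-1}(\mathcal R)$, and so $\operatorname{supp}\mu_Z\subset\mathcal R$. This contradicts Corollary 5.2. ∎

## 6. Proof of Corollary C

(1) An element of a CM field has totally real real and imaginary parts. So every CM field, and in particular every root of unity, is contained in $\mathbb Q^{\rm tr}(i)$. Both fields in the statement therefore lie in $K\cdot\mathbb Q^{\rm tr}(i)$. A point of degree at most $D$ over either of them has degree at most $2D[K:\mathbb Q]$ over $\mathbb Q^{\rm tr}$. Apply Theorem B with base field $\mathbb Q$.

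(2) The assertion is invariant under $G_{\mathbb Q}$, so we may assume $K\subset\mathbb R$. The field $K^{\rm ab}\cap\mathbb R$ is Galois over $K$, because $K^{\rm ab}/K$ is abelian. It is therefore contained in $K^{\rm tr}$. Since $K^{\rm ab}$ contains $i$ and is stable under complex conjugation,
$$K^{\rm ab}=(K^{\rm ab}\cap\mathbb R)(i)\subset K^{\rm tr}(i).$$
Apply Theorem B with $2D$ in place of $D$.

(3) Theorem A bounds $d$ in terms of $D$. For fixed $d$, the map $c^{d-1}\mapsto[z^d+c]$ is injective and Galois equivariant, and no polynomial is a Lattès map. Theorem B therefore leaves only finitely many $a$. ∎
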